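\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{satz}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abschnitt}[1]{\refstepcounter{section}\vspace{0.8cm}
\centerline{\large\bf \thesection. #1}\vspace{0.5cm}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\B}{\mathbb{B}^n}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Volume Inequalities for Minkowski Endomorphisms\\[0.2cm]
and Minkowski Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} We prove that a weakly monotone Minkowski endomorphism which
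fixes the unit ball does not decrease the volume, or any other intrinsic volume,
of a convex body, and we determine the equality cases. Consequently, projection
bodies have the least volume among the Minkowski valuations generated by
zonoids. Together with Petty's inequality, this proves the isoperimetric
conjecture of Ortega-Moreno and Schuster for these valuations, in all degrees
and all dimensions $n\geq 3$.
\end{quote}

\abschnitt{Introduction}

Let $\K$ be the space of convex bodies (non-empty compact convex sets) in
$\mathbb{R}^n$, where $n\geq3$ throughout. We write $h_K$ for the support
function of $K\in\K$, $V_j(K)$ for its intrinsic volumes, and
\[ v_j(K)=V_j(K)/V_j(\B). \]
For $1\leq i\leq n-1$, the projection body $\Pi_iK$ of order $i$ has support
function proportional to $u\mapsto V_i(K|u^\perp)$. We normalize it by
$\Pi_i\B=\B$ and put $\Pi=\Pi_{n-1}$. Petty \cite{Petty} conjectured that every
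$K$ with non-empty interior satisfies
\begin{equation}\label{petty}
v_n(\Pi K)\geq v_n(K)^{n-1},
\end{equation}
with equality exactly for ellipsoids. This was proved in 2026, by Chen, Feng,
Li, Xi and Xu \cite{Chen} for $n=3$ and by OpenAI \cite{OpenAI} for $n\geq4$;
bodies of revolution were treated by Mielke-Sulz \cite{Mielke}. Lutwak
\cite{Lutwak} had shown that (\ref{petty}) implies corresponding inequalities
for all $\Pi_i$.

The maps $\Pi_i$ are \emph{Minkowski valuations}, that is, maps
$\Phi:\K\to\K$ with $\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)$ whenever
$K\cup L\in\K$. All valuations below are continuous, translation invariant and
$\mathrm{SO}(n)$ equivariant. By a theorem of Dorrek \cite{Dorrek}, if $\Phi_i$
is such a valuation of degree $1\leq i\leq n-1$, then $h_{\Phi_iK}$ is the
convolution of the area measure $S_i(K,\cdot)$ with a zonal function. When this
function is the support function of a body of revolution $Z$, one says that $Z$
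\emph{generates} $\Phi_i$. Segments generate the projection bodies.

\medskip
\noindent{\bf Conjecture 1} (Ortega-Moreno and Schuster \cite{OS}).
\emph{For every Minkowski valuation $\Phi_i$ of degree $1\leq i\leq n-1$, balls
minimize $V_{i+1}(\Phi_iK)/V_{i+1}(K)^i$ among convex bodies with non-empty
interior.}
\medskip

Extending work of Saroglou and Zvavitch \cite{SZ}, Ortega-Moreno \cite{OM}
showed that the iterates of a smooth even $\Phi_i$ converge to the ball from a
$C^2$ neighborhood of it, and deduced Conjecture~1 in that neighborhood. Now
that (\ref{petty}) is known, one would like to obtain global inequalities by
comparing $\Phi_i$ with $\Pi_i$. For volumes of \emph{polar} bodies, Haberl and
Schuster \cite{HS} found such a comparison, in degree $n-1$, for all valuations
generated by zonoids. Polar volume is an integral of a convex function of $h_K$,
so Jensen's inequality applies to it. For volume itself this argument is not
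available.

The difficulty is already present in degree one. The valuations of degree one
are the \emph{Minkowski endomorphisms}, first studied by Schneider
\cite{Schneider74}. Such a map is \emph{weakly monotone} if it preserves
inclusions between bodies with Steiner point at the origin; these maps were
classified by Kiderlen \cite{Kiderlen}. Spherical harmonics show that they do not
decrease $V_2$ when they fix $\B$ (compare \cite{Lutwak,Schuster}). To our
knowledge, the corresponding statement was open for every $V_j$ with $j\geq3$.
It is our main result. We call an endomorphism $\Psi$ \emph{elementary} if there
is $\lambda\in[0,1]$ such that $\Psi K$ is always a translate of
$\lambda K+(1-\lambda)(-K)$.

\begin{satz}\label{main}
Let $\Psi:\K\to\K$ be a weakly monotone Minkowski endomorphism with
$\Psi\B=\B$, and let $2\leq j\leq n$. Then
\[ V_j(\Psi K)\geq V_j(K)\qquad\text{for all }K\in\K. \]
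If $\Psi$ is not elementary and $K$ has non-empty interior, then equality holds
if and only if $K$ is a ball.
\end{satz}

No smoothness or symmetry is required of $\Psi$ or $K$. For the map sending $K$
to the ball of the same mean width, the case $j=n$ is Urysohn's inequality. For
even $\Psi$, this case and the Blaschke--Santal\'o inequality give
$V_n(K)V_n((\Psi K)^\circ)\leq V_n(\B)^2$, so that Theorem~\ref{main} strengthens,
for these maps, an inequality of Hofst\"atter and Schuster \cite{HofS}.

Theorem~\ref{main} also shows that if Conjecture~1 holds for $\Phi_i$, then it
holds for $\Psi\circ\Phi_i$. Starting from the projection bodies, we obtain the
following.

\begin{satz}\label{zon}
Let $1\leq i\leq n-1$ and let $\Phi_i$ be generated by a zonoid of revolution
$Z$, with $\Phi_i\B=\B$. If $K\in\K$ has non-empty interior, then
\begin{equation}\label{comp}
V_j(\Phi_iK)\geq V_j(\Pi_iK),\qquad 2\leq j\leq n,
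\end{equation}
and
\begin{equation}\label{strong}
v_{i+1}(\Phi_iK)^{\frac1{i+1}}\geq v_n(\Phi_iK)^{\frac1n}
\geq v_{i+1}(K)^{\frac i{i+1}}.
\end{equation}
Equality holds in the last inequality exactly for balls, unless $i=n-1$ and $Z$
is a segment, in which case it holds exactly for ellipsoids. In particular,
Conjecture~1 is true for $\Phi_i$.
\end{satz}

By (\ref{comp}), Petty's inequality is the strongest member of this family in
degree $n-1$. The family includes the valuations generated by ellipsoids, which
are smooth and approximate $\Pi_i$, as well as those generated by discs and
cylinders. Only (\ref{strong}) and its equality cases rely on
\cite{Chen,OpenAI}.

We note two further consequences. The first is the counterpart of
Theorem~\ref{main} for Blaschke endomorphisms.

\begin{coro}\label{blaschke}
Let $\mu$ be a zonal probability measure on $\Sn$ and let $K\in\K$ have
non-empty interior. Then $S_{n-1}(K,\cdot)*\mu$ is the surface area measure of a
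convex body of volume at least $V_n(K)$.
\end{coro}

The second removes the regularity assumption from the theorem on iterations in
degree one in \cite{OM}, and shows that the convergence is monotone.

\begin{coro}\label{iter}
Let $\Psi$ be as in Theorem~\ref{main} and not elementary. For every $K\in\K$,
the iterates $\Psi^mK$ converge to $v_1(K)\B$ in the Hausdorff metric, and each
sequence $(V_j(\Psi^mK))_{m\geq0}$ is non-decreasing.
\end{coro}

We do not settle Conjecture~1 for arbitrary generating functions, nor the global
convergence of iterations in degrees $i\geq2$.

\medskip

Let us describe the proof. Up to translations, $h_{\Psi K}$ is a mixture of means
of $h_K$ over geodesic spheres of radius $\theta$. If $n$ is even and $J$ is a
random orthogonal complex structure, then the rotation
$\cos\theta\,\mathrm{Id}+\sin\theta\,J$ moves each point of $\Sn$ by the angle
$\theta$ in a uniformly distributed direction. Hence $\Psi K$ is a Minkowski mean
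of rotated copies of $K$, as are the complex difference bodies of Abardia
\cite{Abardia}, and the Brunn--Minkowski inequality applies. In odd dimensions
every rotation has an axis, and this representation fails. We show that one
consequence of it survives for all $n\geq4$: the radii of curvature of $\Psi K$
are averages of doubly stochastic images of those of $K$. We then shrink $K$ to
a point by a curvature flow, chosen so that $V_j(\Psi K)$ decreases at least as
fast as $V_j(K)$. Flows by quotients of elementary symmetric functions are an
established tool for inequalities between intrinsic volumes (see, e.g.,
\cite{GuanLi}). For $n=3$ we use inner parallel bodies instead.

Section~2 collects the background we need. Section~3 contains the comparison of
radii of curvature and two lemmas for the equality cases. The results stated
above are proved in Section~4.

\abschnitt{Background material}

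Our general references are the books by Schneider \cite{Schneider} and Groemer
\cite{Groemer}. All spheres carry their invariant probability measures, and
$\sigma$ denotes that of $\Sn$.

\medskip
\noindent{\bf Support functions and area measures.}
Functions on $\Sn$ are extended to $\mathbb{R}^n\setminus\{o\}$ with degree of
homogeneity one. For smooth $f$, let $D^2f(u)$ be the restriction of the Hessian
at $u\in\Sn$ to $u^\perp$. For a symmetric operator $A$ we write
$A[x]=Ax\cdot x$, and $|A|$ is its Hilbert--Schmidt norm. A body $K$ is of class
$C^\infty_+$ if $h_K$ is smooth and $D^2h_K$ is positive definite. The
eigenvalues of $D^2h_K(u)$ then form the vector $r_K(u)\in(0,\infty)^{n-1}$ of
principal radii of curvature. Every convex body is a limit of $C^\infty_+$ bodies
containing it.

Let $e_m$ be the $m$th elementary symmetric function of $n-1$ variables,
normalized by $e_m(1,\dots,1)=1$, with $e_0=1$. We also apply $e_m$ to symmetric
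operators, through their eigenvalues. Area measures are normalized by
$S_m(\B,\cdot)=\sigma$, so that $S_m(K,\cdot)$ has density $e_m(r_K)$ for $K$ of
class $C^\infty_+$. For $0\leq m\leq n-1$,
\begin{equation}\label{vm}
v_m(K)=S_m(K,\Sn),\qquad v_{m+1}(K)=\int h_K\,dS_m(K,\cdot).
\end{equation}
For a smooth family $K_t$ of $C^\infty_+$ bodies, the symmetry of mixed volumes
gives
\begin{equation}\label{var}
\frac{d}{dt}v_j(K_t)=j\int \partial_th_{K_t}\;e_{j-1}(r_{K_t})\,d\sigma .
\end{equation}
We need two consequences of the Aleksandrov--Fenchel inequality
\cite[Chapter 7]{Schneider}. If $K$ and $L$ have non-empty interiors and
$1\leq i\leq n-1$, then
\begin{equation}\label{mink}
\int h_L\,dS_i(K,\cdot)\geq v_{i+1}(K)^{\frac i{i+1}}v_{i+1}(L)^{\frac1{i+1}},
\qquad v_i(L)^{\frac1i}\geq v_n(L)^{\frac1n}.
\end{equation}
Equality holds in the first inequality exactly for homothetic bodies, and in the
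second exactly for balls. Finally, if $K$ has inradius $\varrho>0$ and
$K^{(t)}=\{x:x+t\B\subseteq K\}$, then the coarea formula for the distance to
$\partial K$ gives
\begin{equation}\label{inner}
v_n(K)=n\int_0^{\varrho}v_{n-1}(K^{(t)})\,dt.
\end{equation}

\medskip
\noindent{\bf Convolutions and spherical harmonics.}
For $\theta\in[0,\pi]$, $f\in C(\Sn)$ and $v\in\Sn$, let
\[ \mathrm{R}_\theta f(v)=\int_{\Sn\cap v^\perp}f(\cos\theta\,v+\sin\theta\,w)\,dw. \]
We identify a zonal measure $\mu$ with the distribution of the angle to the
pole, so that $f*\mu=\int\mathrm{R}_\theta f\,d\mu(\theta)$. This operator
commutes with rotations, preserves smoothness, is self-adjoint, and extends to
measures by duality. On spherical harmonics of degree $k$ it is multiplication by
\[ a_k=\int P_k^n(\cos\theta)\,d\mu(\theta), \]
where $P^n_k$ is the Legendre polynomial. In particular, any two such operators
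commute. If $\mu$ is a probability measure, then $a_0=1$ and $|a_k|\leq1$. If in
addition $\mu((0,\pi))>0$, then $|a_k|<1$ for $k\geq1$.

The operator $\Box f=e_1(D^2f)$ has the multipliers
$\lambda_k=(1-k)(k+n-1)/(n-1)$. With $\pi_k$ the orthogonal projection onto the
harmonics of degree $k$, we have
\begin{equation}\label{v2}
\int e_2(D^2f)\,d\sigma=\int f\,\Box f\,d\sigma,\qquad
v_2(K)=\sum_{k\geq0}\lambda_k\|\pi_kh_K\|_2^2
\end{equation}
for all smooth $f$ and all $K\in\K$.

\medskip
\noindent{\bf Minkowski endomorphisms.}
We use Kiderlen's classification in the following form.

\begin{theorem}[{\cite[Theorem 1.3]{Kiderlen}}]\label{kid}
For every zonal probability measure $\mu$ and every $K\in\K$, the function
$h_K*\mu$ is the support function of a convex body $\Psi_\mu K$. For every weakly
monotone Minkowski endomorphism $\Psi$ with $\Psi\B=\B$, there is such a $\mu$
for which $\Psi K$ is a translate of $\Psi_\mu K$ for all $K\in\K$.
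\end{theorem}

In \cite{Kiderlen} the generating measure has its centroid at the origin and is
non-negative after a linear density has been added. Adding this density only
translates the image bodies. The map $\Psi_\mu$ is continuous, Minkowski linear
and monotone, and it fixes $\B$.

\medskip
\noindent{\bf Curvature flows.}
For $1\leq m\leq n-1$ let $q_m=e_m/e_{m-1}$. On $(0,\infty)^{n-1}$ this function
is symmetric, homogeneous of degree one, strictly increasing in each variable,
and concave \cite{ML}. Andrews \cite[Theorem 1.1]{Andrews} proved that a smooth
closed hypersurface with positive principal curvatures $\kappa$, moving inwards
with normal speed $f(\kappa)$, keeps these properties and contracts to a point in
finite time. The hypotheses are that $f$ is smooth, symmetric, strictly
increasing and homogeneous of degree one, and that both $f$ and
$x\mapsto-f(1/x_1,\dots,1/x_{n-1})$ are concave. They hold for $f=q_{n-m}$, since
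$q_{n-m}(1/x_1,\dots,1/x_{n-1})=1/q_m(x)$. In terms of support functions, this
reads as follows.

\begin{theorem}[\cite{Andrews}]\label{flow}
Let $1\leq m\leq n-1$ and let $K$ be of class $C^\infty_+$. There is a smooth
family $(K_t)_{0\leq t<t_*}$ of $C^\infty_+$ bodies, with $t_*<\infty$, such that
\begin{equation}\label{floweq}
K_0=K,\qquad \partial_th_{K_t}=-\frac1{q_m(r_{K_t})},
\end{equation}
and $K_t$ converges to a point as $t\to t_*$.
\end{theorem}

Under (\ref{floweq}), a ball of radius $\rho$ becomes the concentric ball of
radius $\sqrt{\rho^2-2t}$. By the maximum principle, the flow preserves
inclusions.

\abschnitt{Auxiliary Results}

In this section $n\geq4$ and $\mu$ is a zonal probability measure. Given
$\theta\in[0,\pi]$ and orthonormal vectors $v,w$, we write $c=\cos\theta$,
$s=\sin\theta$ and
\[ u=cv+sw,\qquad u'=-sv+cw,\qquad H=\{v,w\}^\perp . \]
Thus $v^\perp=\mathbb{R}w\oplus H$ and $u^\perp=\mathbb{R}u'\oplus H$. To a
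symmetric operator $A$ on $u^\perp$ we assign the symmetric operator
$TA=T_{\theta,v,w}A$ on $v^\perp$ given, for $\alpha\in\mathbb{R}$ and
$\beta\in H$, by
\begin{equation}\label{T}
(TA)[\alpha w+\beta]=A[\alpha u'+c\beta]
+\frac{s^2}{n-3}\left(|\beta|^2\tr_HA-A[\beta]\right).
\end{equation}
Here $\tr_HA$ is the trace of the quadratic form of $A$ restricted to $H$. The
last term is a real version of the Werner--Holevo map \cite{WH}.

\begin{lem}\label{hess}
The linear map $T$ preserves positive semi-definiteness, maps the identity to the
identity, and preserves traces. For every smooth $f$ on $\Sn$ and $v\in\Sn$,
\begin{equation}\label{hesseq}
D^2(\mathrm{R}_\theta f)(v)=\int_{\Sn\cap v^\perp}T_{\theta,v,w}\big(D^2f(u)\big)\,dw .
\end{equation}
\end{lem}

\noindent{\it Proof.} If $A$ is positive semi-definite, then both terms in
(\ref{T}) are non-negative. Since $\dim H=n-2$, we have
$(T\,\mathrm{Id})[\alpha w+\beta]=\alpha^2+c^2|\beta|^2+s^2|\beta|^2$. Summing
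(\ref{T}) over $w$ and an orthonormal basis of $H$ gives
\[ \tr TA=A[u']+c^2\tr_HA+s^2\tr_HA=\tr A. \]

To prove (\ref{hesseq}), fix a unit vector $e\in v^\perp$. Let $\vartheta_t$ be
the rotation which fixes $\{v,e\}^\perp$ pointwise and maps $v$ to
$\cos t\,v+\sin t\,e$. For smooth $g$ we have
$D^2g(v)[e]=g(v)+\frac{d^2}{dt^2}\big|_{0}\,g(\vartheta_tv)$. For each $w$ write
$e=\alpha w+\beta$ with $\alpha=e\cdot w$ and $\beta\in H$. Then
\[ \frac{d}{dt}\Big|_0\vartheta_tu=ce-s\alpha v=\alpha u'+c\beta,\qquad
\frac{d^2}{dt^2}\Big|_0\vartheta_tu=-cv-s\alpha e. \]
Since $\mathrm{R}_\theta f(\vartheta_tv)=\int f(\vartheta_tu)\,dw$ and
$f(u)=\nabla f(u)\cdot u$, we obtain
\begin{equation}\label{step}
D^2(\mathrm{R}_\theta f)(v)[e]=\int\Big(D^2f(u)[\alpha u'+c\beta]
+s\,\nabla f(u)\cdot(w-\alpha e)\Big)\,dw .
\end{equation}
If $s=0$, this is the claim. Let $s>0$ and condition on the value of
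$\alpha\in(-1,1)$. Then $w=\alpha e+|\beta|\omega$, where
$|\beta|=\sqrt{1-\alpha^2}$ and $\omega$ is uniformly distributed on the unit
sphere of $\{v,e\}^\perp$. So $u$ is uniformly distributed on an
$(n-3)$-dimensional sphere $\Sigma$ of radius $\rho=s|\beta|$, with radial unit
vector $\omega$ and tangent space $\{v,e,w\}^\perp=H\cap\beta^\perp$. The
Laplacian of $f|_\Sigma$ is
\[ \tr_{H\cap\beta^\perp}D^2f(u)-\frac{n-3}{\rho}\,\nabla f(u)\cdot\omega, \]
and its integral over $\Sigma$ vanishes. Therefore
\begin{align*}
\int s\,\nabla f(u)\cdot(w-\alpha e)\,d\omega
&=\frac{\rho^2}{n-3}\int\tr_{H\cap\beta^\perp}D^2f(u)\,d\omega\\
&=\frac{s^2}{n-3}\int\left(|\beta|^2\tr_HD^2f(u)-D^2f(u)[\beta]\right)d\omega .
\end{align*}
Integrating over $\alpha$ and inserting this in (\ref{step}), we see that the
quadratic forms of both sides of (\ref{hesseq}) agree at $e$. \qed

Positive maps which preserve the identity and the trace act on eigenvalues by
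majorization (see Ando \cite{Ando}). This gives our pointwise comparison of
curvatures.

\begin{prop}\label{point}
If $K$ is of class $C^\infty_+$, then so is $\Psi_\mu K$, and every concave
symmetric function $q$ on $(0,\infty)^{n-1}$ satisfies
\[ q(r_{\Psi_\mu K})\geq q(r_K)*\mu\qquad\text{on }\Sn. \]
\end{prop}

\noindent{\it Proof.} By Lemma~\ref{hess},
\begin{equation}\label{avg}
D^2h_{\Psi_\mu K}(v)=\iint T\big(D^2h_K(u)\big)\,dw\,d\mu(\theta).
\end{equation}
Hence $D^2h_K\geq\varepsilon\,\mathrm{Id}$ implies
$D^2h_{\Psi_\mu K}\geq\varepsilon\,\mathrm{Id}$, which proves the first claim.

Fix $v$ and an orthonormal eigenbasis $y_1,\dots,y_{n-1}$ of the left-hand side
of (\ref{avg}). Then $r_{\Psi_\mu K}(v)$ is the mean over $(\theta,w)$ of the
vectors $\xi$ with entries $\xi_l=T(D^2h_K(u))[y_l]$. If $x_1,\dots,x_{n-1}$ is
an orthonormal eigenbasis of $D^2h_K(u)$, then $\xi=M\,r_K(u)$, where
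$M_{lk}=T(x_k\otimes x_k)[y_l]$. The three properties of $T$ in
Lemma~\ref{hess} show that $M$ is doubly stochastic. By Birkhoff's theorem, $\xi$
is a convex combination of permutations of $r_K(u)$, so $q(\xi)\geq q(r_K(u))$.
Jensen's inequality completes the proof. \qed

The next two lemmas are needed only for the equality cases. Let $A_0$ denote the
trace-free part of a symmetric operator $A$ in dimension $n-1$. Then
\begin{equation}\label{newton}
e_1(A)^2-e_2(A)=\frac{|A_0|^2}{(n-1)(n-2)}.
\end{equation}
For $K$ of class $C^\infty_+$ we put
\[ \E(K)=\int\big(e_1(r_K)-q_2(r_K)\big)\,d\sigma
=\frac1{(n-1)(n-2)}\int\frac{|(D^2h_K)_0|^2}{e_1(r_K)}\,d\sigma . \]

\begin{lem}\label{energy}
\begin{itemize}
\item[$(a)$] For $K$ of class $C^\infty_+$,
\[ \E(K)-\E(\Psi_\mu K)\geq\frac{2\,\E(K)}{n+1}\int\sin^2\theta\,d\mu(\theta). \]
\item[$(b)$] If $K\in\K$ is neither a ball nor a point, then $\E$ has a positive
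lower bound on the $C^\infty_+$ bodies in some Hausdorff neighborhood of $K$.
\end{itemize}
\end{lem}

\noindent{\it Proof.} $(a)$ Write $A=D^2h_K(u)$ and
$\tilde A=D^2h_{\Psi_\mu K}(v)$. By Lemma~\ref{hess} and (\ref{avg}),
$\tilde A_0$ is the mean of $TA_0$, and $e_1(\tilde A)$ is the mean of $e_1(A)$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\frac{|\tilde A_0|^2}{e_1(\tilde A)}\leq\iint\frac{|TA_0|^2}{e_1(A)}\,dw\,d\mu(\theta).
\end{equation}
With respect to $\mathbb{R}u'\oplus H$ and $\mathbb{R}w\oplus H$, write
\[ A_0=\begin{pmatrix}a&b^{\mathrm t}\\ b&C\end{pmatrix},\qquad
TA_0=\begin{pmatrix}a&c\,b^{\mathrm t}\\ c\,b&C'\end{pmatrix},\qquad
C'=c^2C+s^2\,\frac{(\tr C)\,\mathrm{Id}-C}{n-3}. \]
The map $C\mapsto C'$ fixes the identity and multiplies trace-free operators by
$c^2-s^2/(n-3)\in[-1,1]$. Hence $|TA_0|^2\leq|A_0|^2-2s^2|b|^2$, where
$|b|^2=|A_0u'|^2-A_0[u']^2$.

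Now integrate (\ref{cs}) over $v$. For fixed $\theta$, the pair $(u,u')$ is a
uniformly distributed orthonormal pair. Given $u$, the mean of $|b|^2$ is
therefore
\[ \frac{|A_0|^2}{n-1}-\frac{2|A_0|^2}{(n-1)(n+1)}=\frac{|A_0|^2}{n+1}. \]
This proves $(a)$.

$(b)$ There is a spherical harmonic $Y$ of some degree $k\geq2$ with
$\int h_KY\,d\sigma\neq0$. For $L$ of class $C^\infty_+$, polarization of
(\ref{newton}) and of the first identity in (\ref{v2}) yields
\[ \int\tr\big((D^2h_L)_0(D^2Y)_0\big)\,d\sigma
=(n-1)(n-2)(\lambda_k^2-\lambda_k)\int h_LY\,d\sigma . \]
Since $\lambda_k<0$, it follows that
\[ \Big(\int h_LY\,d\sigma\Big)^2\leq C_Y\Big(\int|(D^2h_L)_0|\,d\sigma\Big)^2
\leq C_Y'\,v_1(L)\,\E(L), \]
with constants independent of $L$. The left-hand side and $v_1(L)$ are continuous
in $L$, which proves $(b)$. \qed

\begin{lem}\label{short}
Let $K\in\K$ have non-empty interior and let $\mathcal{U}$ be a Hausdorff
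neighborhood of $K$. There is $\tau>0$ such that, for all $C^\infty_+$ bodies
$L\supseteq K$ sufficiently close to $K$, the solution $L_t$ of (\ref{floweq})
starting at $L$ exists and lies in $\mathcal{U}$ for $0\leq t\leq\tau$.
\end{lem}

\noindent{\it Proof.} We may assume that $\rho\B\subseteq K$ for some $\rho>0$.
Let $0<\eta<1$ and $\tau=\eta^2\rho^2/4$. For every $z\in K$, the ball
$(1-\eta)z+\eta\rho\B$ lies in $L$, and under the flow it survives beyond time
$\tau$. Since inclusions are preserved, $L_t$ exists for $t\leq\tau$ and
$(1-\eta)K\subseteq L_t\subseteq L$. It remains to choose $\eta$ small. \qed

\abschnitt{Proof of the main results}

\noindent{\it Proof of Theorem~\ref{main}.} By Theorem~\ref{kid} we may replace
$\Psi$ by $\Psi_\mu$. If $\Psi$ is not elementary, then $\mu((0,\pi))>0$. Define
the continuous functionals
\[ \delta_j(K)=v_j(\Psi_\mu K)-v_j(K),\qquad 0\leq j\leq n. \]
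They vanish on balls and points, and $\delta_0=\delta_1=0$.

\medskip
\noindent\emph{Step 1: the case $j=2$.} By (\ref{v2}),
\[ \delta_2(K)=\sum_{k\geq2}|\lambda_k|(1-a_k^2)\|\pi_kh_K\|_2^2\geq0. \]
If $\mu((0,\pi))>0$, then equality forces $\pi_kh_K=0$ for all $k\geq2$, so $K$
is a ball or a point.

\medskip
\noindent\emph{Step 2: the case $n=j=3$.} We may assume that $K$ has inradius
$\varrho>0$. For $0\leq t<\varrho$, linearity and monotonicity give
\[ \Psi_\mu(K^{(t)})+t\mathbb{B}^3=\Psi_\mu(K^{(t)}+t\mathbb{B}^3)\subseteq\Psi_\mu K. \]
Thus $\Psi_\mu(K^{(t)})\subseteq(\Psi_\mu K)^{(t)}$. Applying (\ref{inner}) to
$\Psi_\mu K$ and to $K$, we find
\[ \delta_3(K)\geq3\int_0^\varrho\delta_2(K^{(t)})\,dt\geq0. \]
As $K^{(t)}\to K$ for $t\to0$, the integral is positive whenever
$\delta_2(K)>0$. By Step~1, this proves the theorem for $n=3$.

\medskip
\noindent\emph{Step 3: the inequality for $n\geq4$.} Let $3\leq j\leq n$, let $K$
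be of class $C^\infty_+$, and let $K_t$ be the flow of Theorem~\ref{flow} with
$m=j-1$. We abbreviate
\[ q=q_{j-1}(r_{K_t}),\qquad \tilde q=q_{j-1}(r_{\Psi_\mu K_t}),\qquad
\tilde e=e_{j-2}(r_{\Psi_\mu K_t}). \]
The bodies $\Psi_\mu K_t$ form a smooth family of class $C^\infty_+$, and
$\partial_th_{\Psi_\mu K_t}=-(1/q)*\mu$. By (\ref{var}) and (\ref{vm}),
\[ \frac d{dt}v_j(K_t)=-j\,v_{j-2}(K_t),\qquad
\frac d{dt}v_j(\Psi_\mu K_t)=-j\int\big((1/q)*\mu\big)\,\tilde q\,\tilde e\,d\sigma . \]
Jensen's inequality gives $(1/q)*\mu\geq1/(q*\mu)$. Since
$\int\tilde e\,d\sigma=v_{j-2}(\Psi_\mu K_t)$, we arrive at
\begin{equation}\label{key}
-\frac1j\,\frac d{dt}\delta_j(K_t)\geq\delta_{j-2}(K_t)
+\int\frac{\tilde e}{q*\mu}\,\big(\tilde q-q*\mu\big)\,d\sigma .
\end{equation}
The last integrand is non-negative by Proposition~\ref{point}. Since $K_t$
converges to a point, $\delta_j(K_t)\to0$ as $t\to t_*$, and so
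\begin{equation}\label{rec}
\delta_j(K)\geq j\int_0^{t_*}\delta_{j-2}(K_t)\,dt .
\end{equation}
Induction on $j$, starting from $\delta_1=0$ and $\delta_2\geq0$, shows that
$\delta_j\geq0$ on $C^\infty_+$ bodies. By continuity, $\delta_j\geq0$ on $\K$.

\medskip
\noindent\emph{Step 4: equality for $n\geq4$.} Suppose that $\mu((0,\pi))>0$, and
let $K$ have non-empty interior and not be a ball. By Step~1, $\delta_2(K)>0$.

Let $j=3$ and apply (\ref{key}) to the flow $L_t$ of a $C^\infty_+$ body $L$. By
(\ref{newton}) we have $q_2\leq e_1$, so
$\tilde e=e_1(r_{L_t})*\mu\geq q*\mu$. The integral in (\ref{key}) is therefore
at least
\[ \int(\tilde q-q*\mu)\,d\sigma=\E(L_t)-\E(\Psi_\mu L_t). \]
By Lemma~\ref{energy}$(a)$, there is $\gamma=\gamma(n,\mu)>0$ such that
\begin{equation}\label{three}
\delta_3(L)\geq\gamma\int_0^{t_*}\E(L_t)\,dt .
\end{equation}
By Lemma~\ref{energy}$(b)$, we have $\E\geq\varepsilon>0$ on the $C^\infty_+$
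bodies in a neighborhood $\mathcal{U}$ of $K$. Choose $\tau$ as in
Lemma~\ref{short} and let $L\supseteq K$ tend to $K$. Then (\ref{three}) gives
$\delta_3(K)\geq\gamma\tau\varepsilon>0$.

Finally, let $j\geq4$ and suppose that $\delta_{j-2}(K)>0$. Apply
Lemma~\ref{short} to the neighborhood of $K$ on which
$\delta_{j-2}>\frac12\delta_{j-2}(K)$. Using (\ref{rec}) for $L$ and letting
$L\to K$, we obtain $\delta_j(K)\geq\frac12j\tau\delta_{j-2}(K)>0$. By induction,
$\delta_j(K)>0$ for all $2\leq j\leq n$. \qed

\noindent{\it Proof of Theorem~\ref{zon}.} Area measures have their centroid at
the origin, so we may assume that $Z$ is origin-symmetric. Its even generating
measure is unique, hence zonal. Thus $h_Z$ is a positive multiple of
$|\bar e\cdot{}\,.\,|*\mu$, where $\bar e$ is the pole and $\mu$ is an even zonal
probability measure. Moreover, $\mu((0,\pi))=0$ exactly when $Z$ is a segment.
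Since $h_{\Pi_iK}$ is proportional to the cosine transform of $S_i(K,\cdot)$, our
normalizations give
\[ \Phi_i=\Psi_\mu\circ\Pi_i . \]
The preceding proof applies to every $\Psi_\mu$, and (\ref{comp}) follows.

Put $\Phi_{n-1}=\Psi_\mu\circ\Pi$. By (\ref{comp}) and (\ref{petty}),
\begin{equation}\label{top}
v_n(\Phi_{n-1}K)\geq v_n(\Pi K)\geq v_n(K)^{n-1},
\end{equation}
which is (\ref{strong}) for $i=n-1$. If equality holds throughout, then $K$ is an
ellipsoid. If $Z$ is not a segment, then in addition $\Pi K$ is a ball by
Theorem~\ref{main}, and hence so is the ellipsoid $K$. The converse statements
are clear.

For $i\leq n-2$ we follow Lutwak's argument \cite{Lutwak}. The body $L=\Phi_iK$
has non-empty interior by (\ref{comp}), and so does $N=\Phi_{n-1}L$. The first
inequality in (\ref{strong}) is contained in (\ref{mink}). By the
self-adjointness of convolution, (\ref{mink}) and (\ref{top}),
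\begin{align*}
v_n(L)=\int h_{\Phi_iK}\,dS_{n-1}(L,\cdot)&=\int h_N\,dS_i(K,\cdot)
\geq v_{i+1}(K)^{\frac i{i+1}}\,v_{i+1}(N)^{\frac1{i+1}}\\
&\geq v_{i+1}(K)^{\frac i{i+1}}\,v_n(N)^{\frac1n}
\geq v_{i+1}(K)^{\frac i{i+1}}\,v_n(L)^{\frac{n-1}n}.
\end{align*}
This is the second inequality in (\ref{strong}). In case of equality, $N$ is a
ball because $i+1<n$, and $K$ is homothetic to $N$. Conversely, balls give
equality throughout (\ref{strong}). \qed

\noindent{\it Proof of Corollary~\ref{blaschke}.} The measure
$S_{n-1}(K,\cdot)*\mu$ is non-negative and has its centroid at the origin. Its
cosine transform is a positive multiple of $h_{\Pi K}*\mu>0$, so it is not
concentrated on a great subsphere. By Minkowski's existence theorem, it is the
surface area measure of a body $L$ with non-empty interior. By (\ref{mink}) and
Theorem~\ref{main},
\[ v_n(L)=\int h_L*\mu\;dS_{n-1}(K,\cdot)
\geq v_n(K)^{\frac{n-1}n}v_n(\Psi_\mu L)^{\frac1n}
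\geq v_n(K)^{\frac{n-1}n}v_n(L)^{\frac1n}. \]
Hence $v_n(L)\geq v_n(K)$. \qed

\noindent{\it Proof of Corollary~\ref{iter}.} The monotonicity follows from
Theorem~\ref{main}. The multipliers of $\Psi$ are those of $\Psi_\mu$, except that
the multiplier of degree one vanishes by translation invariance. Since $|a_k|<1$
for $k\geq2$, dominated convergence gives
\[ \|h_{\Psi^mK}-v_1(K)\|_2^2=\sum_{k\geq2}a_k^{2m}\|\pi_kh_K\|_2^2\to0
\qquad\text{as }m\to\infty. \]
The $L^2$ metric and the Hausdorff metric induce the same topology on $\K$
\cite{Vitale}, which completes the proof. \qed

\end{document}
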